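\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\DL}{\mathrm{DL}}
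\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pind}{\operatorname{pind}}
\newcommand{\pres}{\operatorname{pres}}
\newcommand{\Lev}{\mathsf L}
\newcommand{\Cx}{\mathsf C}
\newcommand{\cst}{\underline{\Lambda}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\git}{/\!/}

\title[The Deligne--Lusztig involution as an involution of categories]{The Deligne--Lusztig involution as an involution of the category of adjoint-equivariant sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group. Yom Din constructed a filtration of the Drinfeld--Gaitsgory functor on conjugation-equivariant $D$-modules on $G$, and recovered from it the Deligne--Lusztig involution on isomorphism classes of irreducible character $D$-modules. We prove that this functor is the Deligne--Lusztig complex, with adjunction maps as differentials. We also prove that, after a shift on each cuspidal block, it is a $t$-exact involution of the entire DG category, underlying an action of $\bbZ/2$. The results hold for all $D$-modules in characteristic zero and for $\ell$-adic sheaves in every characteristic.
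\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{The Deligne--Lusztig involution}

For a finite reductive group, the alternating sum over standard parabolics of the operators ``induction after restriction'' permutes the irreducible characters up to sign, and its square is the identity. Deligne and Lusztig \cite{DeLu} lifted this sum to a complex of functors. Aubert \cite{Au} did the same for $p$-adic groups, where the complex also computes a composition of two dualities \cite{BBK}. Lusztig \cite[\S 15]{Lu2} used the alternating sum to define an involution on irreducible character sheaves.

\subsubsection{The Drinfeld--Gaitsgory functor}

Let $G$ be a connected reductive group and let $X_G=G\bs G$ be its quotient stack under conjugation. The Drinfeld--Gaitsgory functor $\DG$ is the endofunctor of $D(X_G)$ whose kernel is the $!$-pushforward of the constant sheaf along the diagonal. For $D$-modules, the main theorem of Yom Din \cite[Theorem 5.2]{Yo} gives a finite filtration of $\DG$ whose layers are shifts of the functors $\pind_I^-\pres_I$. Here $I$ runs over the sets of simple roots. He deduces that $\DG$ is invertible, that it is $t$-exact up to shift on character $D$-modules of a given cuspidal rank, and that it induces Lusztig's involution on the isomorphism classes of irreducible ones. Yuan \cite[Appendix A.4]{Yu} treats invertibility, and the relation with the Deligne--Lusztig involution, for Lie algebras.

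\medskip

This leaves two questions. The first is how the layers are attached to each other. L.~Chen, who proved a formula for the analogous functor on $\mathrm{Bun}_G$, notes in the introduction to \cite{Ch} that the connecting maps are not described in \cite{Yo}, and expects them to come from the second adjunction. The second question is whether the functor itself, suitably shifted, is an involution. The argument for involutivity in \cite{Yo} takes place in the Grothendieck group of character $D$-modules.

\subsubsection{The difficulty}

One would like to describe each block of $D(X_G)$ as the equivariant objects for a relative Weyl group, and $\DG$ as the twist by the sign character. For character sheaves, such descriptions of the blocks are given by P.~Li \cite{Li}. For the whole category the situation is different. Gunningham \cite{Gu2} showed, for Lie algebras, that the Mackey filtration does not split and that induction from a Borel subgroup is not isomorphic to induction from the opposite one. Since $\DG$ exchanges these two inductions, its involutivity has to be proved without splitting the Mackey filtration.

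\subsection{The results of this paper in short}

Let $D(X_G)$ be either the DG category of all $D$-modules, in characteristic zero, or that of ind-constructible $\bar\bbQ_\ell$-sheaves, in any characteristic different from $\ell$. It is a direct sum of blocks $D(X_G)_L$, generated by inductions of cuspidal objects from the Levi subgroups $L$. Let $d_L$ be the dimension of the center of $L$, and let $\DL$ be the functor equal to $\DG[d_L]$ on $D(X_G)_L$. We prove:

\begin{itemize}
\item (theorem \ref{thm complex}) The functor $\DG[d_G]$ is the total fiber of the cube $I\mapsto\pind_I^-\pres_I$ whose edges are the units of the second adjunctions. Its inverse is the total cofiber of the cube $I\mapsto\pind_I\pres_I$ whose edges are the ordinary counits. This contains \cite[Theorem 5.2]{Yo}.

\medskip

\item (theorem \ref{thm inv}) There is an isomorphism of functors $\DL\circ\DL\cong\Id$ on all of $D(X_G)$, which extends to a homotopy-coherent action of $\bbZ/2$. In particular $\DG^2\cong[-2d_L]$ on $D(X_G)_L$.

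\medskip

\item (proposition \ref{prp exact} and corollary \ref{cor acyclic}) The functor $\DL$ is $t$-exact. For every object $\calF$ in the heart of a block, holonomic or not, both Deligne--Lusztig complexes of $\calF$ have a single non-zero cohomology when $\calF\neq0$, and it is $\DL(\calF)$.

\medskip

\item (proposition \ref{prp sign}) On the generic stratum of each block, $\DL$ is the twist by the sign local system.
\end{itemize}

\subsection{The method and its sources}

We first compute $\DG$ and the Deligne--Lusztig complex on the generic stratum of a block. We then prove a rigidity statement (theorem \ref{thm rigid}): an endofunctor of the block which fixes the functors of induction from cuspidal objects, and which is generically trivial, is trivial. The obstacle is the presence of negative Ext groups between the relevant kernels, which occur already for a torus. We show that they have no part of weight zero, and so disappear when one works with Weil structures. The case of $D$-modules follows by comparison.

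\medskip

We use Braden's theorem, the $t$-exactness theorem of \cite{BeYo} and Lusztig's cleanness theorem. We do not use the wonderful compactification, and we do not compare our differentials with the particular boundary maps of the Cousin complex in \cite{Yo}. The block decomposition is the analog for groups of \cite[Theorem A]{Gu2}; we include a proof only because we need it for kernels. Lemma \ref{lem commute} is \cite[Proposition 5.1]{Yo}. The use of the Coxeter complex goes back to \cite{DeLu}, and the strata are those of \cite{Lu1}. Removing obstructions by weights is a familiar device in formality theorems; see \cite{Ri} for Springer theory.

\section{Notations and conventions}

\subsection{Spaces and sheaves}

The ground field $k$ is algebraically closed. A \emph{space} is the quotient stack of a quasi-projective variety by an affine algebraic group. We work in one of two settings:
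\begin{itemize}
\item[(dR)] $\operatorname{char}k=0$, $\Lambda=k$, and $D(X)$ is the DG category of all $D$-modules \cite{DrGa1}.
\item[(\'et)] $\ell\neq\operatorname{char}k$, $\Lambda=\bar\bbQ_\ell$, and $D(X)$ is the DG category of ind-constructible $\Lambda$-sheaves \cite{AGKRRV}, with the perverse $t$-structure.
\end{itemize}
These categories are compactly generated. \emph{Constructible} means bounded holonomic in (dR) and bounded constructible in (\'et). We write $\omega$ and $\cst$ for the dualizing and the constant sheaf, and $\Hom$ for the complex of morphisms. An object is \emph{glued} from given objects if it has a finite filtration with these as layers.

\subsection{The kernel formalism}\label{ssec kernels}

A \emph{kernel} $K:X\to X'$ is an object of $D(X\times X')$. Kernels are the $1$-morphisms of an $(\infty,2)$-category, in which composition is defined by $!$-tensor product and renormalized direct image \cite{Ga,AGKRRV,GRV}. For any space $S$, composition with $K$ is a continuous functor $D(S\times X)\to D(S\times X')$; we call $S$ a \emph{parameter space}. All our isomorphisms of functors are isomorphisms of kernels. We denote composition of kernels by juxtaposition, and for a morphism of kernels $\eta$ we write $K\eta$ and $\eta K$ for the induced morphisms. Exchanging the two factors gives the \emph{transpose} $K^t$.

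Correspondences define kernels, compatibly with composition. For the maps $f$ occurring in our correspondences, the renormalized direct image is $f_*$. The identity kernel is $\Delta_*\omega$, and the \emph{Drinfeld--Gaitsgory functor} is the kernel
$$\DG_X:=\Delta_!\cst .$$

If $K:X'\to X$ has a right adjoint $K^R$, then $\Hom(KK^R,-)\cong\Hom(K,-\circ K)$. Hence $K\mapsto KK^R$ is a functor on the category of such kernels over $X$. If $J$ also has a right adjoint, the resulting map $KJJ^RK^R\to KK^R$ is induced by the counit of $J$.

\subsection{The group}

We fix a connected reductive group $G$, a maximal torus $T$ and a set of simple roots $\Sigma$. For $I\subset\Sigma$ we have opposite standard parabolics $P_I,P_I^-$ with common Levi subgroup $G_I$, where $P_\Sigma=G$. Levi subgroups denoted $L$ or $M$ contain $T$. We write $Z_L$ for the reduced connected center of $L$, and $d_L=\dim Z_L$. For any group $H$ we put $X_H=H\bs H$, and we abbreviate $\DG=\DG_{X_G}$.

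For $g\in G$ with semisimple part $g_s$, let $\Lev(g)$ be the smallest Levi subgroup containing the connected centralizer of $g_s$. It contains $g$. If $g_s\in T$, its roots are those in the $\bbQ$-span of the roots trivial on $g_s$. The element $g$ is \emph{isolated} if $\Lev(g)=G$. The isolated elements form a closed subset, which consists of finitely many classes if $G$ is semisimple. The set
$$L^{reg}:=\{l\in L:\Lev(l)\subset L\}$$
is the open subset of $L$ where $1-\mathrm{Ad}(l)$ is invertible on $\mathfrak g/\mathfrak l$.

\section{Adjoint-equivariant sheaves}\label{sec adj}

In this section we collect what we need about parabolic induction and cuspidal objects, allowing an arbitrary parameter space.

\subsection{Parabolic induction and restriction}\label{ssec pind}

A parabolic $P$ with Levi subgroup $L$ gives a correspondence $X_G\xleftarrow{p}X_P\xrightarrow{q}X_L$, with $p$ proper and $q$ smooth of relative dimension $0$. The kernel $\pind_P=p_*q^!$ is left adjoint to its transpose $\pres_P=q_*p^!$. For $P_I$ and $P_I^-$ we use the notations $\pind_I,\pres_I,\pind_I^-$. These correspondences are transitive.

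The map $q$ is an isomorphism over $L\bs L^{reg}$, and $L\bs L^{reg}\to X_G$ is \'etale. Thus, over $L^{reg}$, the functor $\pres_P$ is the pullback along this \'etale map.

\begin{theorem}\label{thm input}\
\begin{enumerate}
\item (Second adjointness; \cite{Br}, \cite[\S 0.2.1]{DrGa2}, \cite[\S 4]{BeYo}.) The kernel $\pres_P$ is left adjoint to $\pind_{P^-}$. The counit is restriction to the open Bruhat cell $X_L\subset X_P\times_{X_G}X_{P^-}$.
\item (\cite[Theorem 5.4]{BeYo}.) The functors $\pind_P$ and $\pres_P$ are $t$-exact.
\item (Mackey filtration; \cite{Gu1}, \cite[Remark 4.1]{Yo}, \cite{BuHe}.) If $Q$ is a parabolic with Levi subgroup $M$, then $\pres_Q\pind_P$ is glued from the kernels
$$\pind^M_{M\cap xPx^{-1}}\circ\, x\circ\pres^L_{L\cap x^{-1}Qx},$$
where $x\in N_G(T)$ runs over representatives of $Q\bs G/P$ and acts by conjugation.
\end{enumerate}
\end{theorem}

Braden's theorem applies in the presence of a parameter space, so (1) is indeed an adjunction of kernels. The filtration in (3) comes from the strata $X_{Q\cap xPx^{-1}}$ of $X_Q\times_{X_G}X_P$. No shifts or Tate twists occur in it: if $U\subset H$ is a connected normal unipotent subgroup, direct image along $X_H\to X_{H/U}$ sends $\omega=\cst$ to $\cst=\omega$.

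\begin{lemma}\label{lem commute}
One has $\DG\,\pind_{P^-}\cong\pind_P\,\DG_{X_L}$ and $\pres_{P^-}\DG\cong\DG_{X_L}\pres_P$.
\end{lemma}

\begin{proof}
The identity $\Id\circ\pind_P\cong\pind_P\circ\,\Id$ reads
$$(\pres_P\boxtimes\,\mathrm{id})\Delta_*\omega_{X_G}\cong(\mathrm{id}\boxtimes\pind_P)\Delta_*\omega_{X_L}.$$
On constructible objects, Verdier duality commutes with $\pind_P$. It therefore exchanges the two adjoints $\pres_P$ and $\pres_{P^-}$. Dualizing gives the first isomorphism, and the second is its transpose.
\end{proof}

\subsection{Cuspidal objects}\label{ssec cusp}

Fix $L$, and put $Z=Z_L$ and $H=[L,L]$. An object of $D(S\times X_L)$ is \emph{cuspidal} if its restrictions for all proper parabolics of $L$ vanish. By \S\ref{ssec pind}, such an object is supported on the elements isolated in $L$. In particular, $D(X_H)^\heartsuit$ has finitely many irreducible cuspidal objects.

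\begin{theorem}[{\cite[Proposition 2.8]{Lu1}, \cite[Theorem 23.1]{Lu2}, \cite[Theorem 1.2 and \S 3.10]{Lu3}}]\label{thm clean}
Let $\calE\in D(X_H)^\heartsuit$ be irreducible and cuspidal. There are a conjugacy class $j:O\to H$ and a shifted irreducible equivariant local system $\calL$ on it such that $\calE\cong j_!\calL\cong j_*\calL$. The connected centralizers of the elements of $O$ are unipotent.
\end{theorem}

(In (dR) one transports this by the Riemann--Hilbert correspondence.) The category $D(H\bs O)$ is the derived category of representations of a finite group. Hence $\calE$ is compact, and $\Hom(\calE,\calE')$ is $\Lambda$ if $\calE\cong\calE'$ and $0$ otherwise. Moreover, the kernel $\calE:\mathrm{pt}\to X_H$ has a right adjoint, namely $j^!$ followed by the multiplicity space of $\calL$.

The multiplication map $\pi:X_Z\times X_H\to X_L$ is a torsor followed by a gerbe for the finite group scheme $Z\cap H$. So $\pi^!$ is both left and right adjoint to $\pi_*$, and the counit $\pi_*\pi^!\to\Id$ has a section. Both functors commute with parabolic restriction. Put $F=(Z\cap H)(k)$ and
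$$c_\calE:=\pi_*(-\boxtimes\calE):X_Z\to X_L .$$
This kernel has a right adjoint. It is zero unless $F$ acts trivially on $\calE$, and when writing $c_\calE$ we always assume that it does. Let $w\in N_G(L)$ act by conjugation and $z\in F$ by translation. Base change for $\pi^!\pi_*$ gives
\begin{equation}\label{eq cwc}
c_\calE^R\,w\,c_{\calE'}\cong\bigoplus_{z\in F}(zw)\otimes\Hom(\calE,z^{-1}w\calE').
\end{equation}

\begin{proposition}\label{prp cusp}
The cuspidal objects form an orthogonal direct summand of $D(S\times X_L)$, generated under colimits by the images of the $c_\calE$. The projector is given, for all $S$, by a direct summand $e_L$ of the kernel $\Id$. It is $t$-exact on $D(X_L)$, one has $e_L^t\cong e_L$, and the counit $\bigoplus_\calE c_\calE c_\calE^R\to e_L$ has a section.
\end{proposition}

\begin{proof}
Let $\calF\in D(X_H)$ be cuspidal. By exactness of restriction, its cohomologies are unions of objects of finite length with cuspidal constituents. Hence they are direct sums of objects $\calE$. Since $\Hom(\calE,-)$ has finite amplitude, $H^n\Hom(\calE,\calF)=H^0\Hom(\calE,H^n\calF)$. So the $\calE$ generate the cuspidal subcategory of $D(X_H)$.

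For a space $X$ with finitely many points, such as the isolated locus in $X_H$, one has $D(S\times X)=D(S)\otimes D(X)$. For any $X$, the right side embeds fully faithfully in the left side. As $D(S)\otimes-$ preserves limits, the cuspidal subcategory of $D(S\times X_H)$ is $\bigoplus_\calE D(S)\boxtimes\calE$. Replacing $S$ by $S\times X_Z$ and using $\pi$, we see that the images of the $c_\calE$ generate the cuspidal subcategory $\calC\subset D(S\times X_L)$. In particular, $\calC$ is generated by objects which are compact in $D(S\times X_L)$.

Let $\calI$ be generated under colimits by the inductions from proper parabolics. Then $\calC$ is the right orthogonal of $\calI$. Second adjointness and the compactness of the generators give $\Hom(\calC,\calI)=0$. So $D(S\times X_L)=\calC\oplus\calI$. Both summands are preserved by precomposition with kernels $S'\to S$. Hence the projector is composition with the cuspidal component $e_L$ of $\Id$.

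The inclusion of the cuspidal objects in $D(X_L)$ is $t$-exact and the projection is its two-sided adjoint, so $e_L$ is $t$-exact. For a proper parabolic $P$ of $L$ we have $\pres_Pe_L^t=(e_L\pind_P)^t=0$. Thus $e_Le_L^t\cong e_L^t$, and transposing gives $e_Le_L^t\cong e_L$. Finally, the counit in question is $\pi_*\pi^!e_L\to e_L$.
\end{proof}

\subsection{Decomposition into blocks}\label{ssec blocks}

After precomposition with $e_L$, the only layers which survive in theorem \ref{thm input}(3) are those with $xLx^{-1}\subset M$. For $P$ with Levi subgroup $L$ this gives:
\begin{itemize}
\item[(M1)] If $Q$ has Levi subgroup $L$, then $\pres_Q\pind_Pe_L$ is glued from the kernels $we_L$, with each $w\in N_G(L)/L$ occurring once.
\item[(M2)] If $Q$ has a Levi subgroup $M$ not conjugate to $L$, then $e_M\pres_Q\pind_Pe_L=0$. If $d_M>d_L$, then $\pres_Q\pind_Pe_L=0$.
\item[(M3)] The kernel $\pind_I\pres_I\pind_Pe_L$ is glued from kernels $\pind_{P'}e_L$, where $P'$ has Levi subgroup $L$.
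\end{itemize}

Let $P$ run over all the parabolics with Levi subgroup $L$, and put
$$i_L:=(\pind_Pe_L)_P:\coprod_PX_L\to X_G,\qquad r_L:=i_L^R=(e_L\pres_P)_P.$$
The \emph{block} $D(S\times X_G)_L$ is the subcategory generated under colimits by the image of $i_L$.

\begin{proposition}\label{prp blocks}
The category $D(S\times X_G)$ is the orthogonal direct sum of its blocks, taken over the conjugacy classes of $L$. The projectors are direct summands $E_L$ of the kernel $\Id$. The functor $r_L$ is conservative on the block of $L$ and kills the other blocks, and
\begin{equation}\label{eq bar}
E_L\cong\operatorname*{colim}_{[n]\in\mathbf\Delta^{op}}(i_Lr_L)^{n+1}.
\end{equation}
The blocks of $D(X_G)$ are stable under truncation. The kernels $\DG$ and $\pind_I\pres_I$ commute with $E_L$.
\end{proposition}

\begin{proof}
By (M2), $r_M$ kills the block of $L$ if $M$ is not conjugate to $L$. Hence the blocks are orthogonal. If $\calF\neq0$ and $P$ is minimal with $\pres_P\calF\neq0$, then $\pres_P\calF$ is cuspidal. So the $r_L$ are jointly conservative, and the blocks generate. The projectors are kernels for the same reason as before.

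The augmentation in \eqref{eq bar} is a map between objects of the block. It becomes an isomorphism after applying $r_L$, which splits the simplicial object, so it is an isomorphism. The $r_M$ are $t$-exact, which gives stability under truncation. By lemma \ref{lem commute}, $\DG_{X_L}$ preserves cuspidal objects, and hence $\DG$ preserves every block. So does $\pind_I\pres_I$, by (M3).
\end{proof}

By (M1), we also have $\pres_QE_L\cong e_L\pres_Q$ when $Q$ has Levi subgroup $L$.

\section{The main results}

All the statements of this section hold both in (dR) and in (\'et).

\subsection{The Deligne--Lusztig complex}

By transitivity, $I\mapsto X_{G_I}$ is a functor from the subsets of $\Sigma$ to correspondences. By \S\ref{ssec kernels} we get a cube of kernels $I\mapsto\pind_I\pres_I$ whose edges are induced by counits. Passing to right adjoints gives a cube $I\mapsto\pind_I^-\pres_I$, with arrows reversed, whose edges are induced by the units of the second adjunctions. Put
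$$\Cx_\bullet:=\operatorname{cofib}\Big(\operatorname*{colim}_{I\neq\Sigma}\pind_I\pres_I\to\Id\Big),\qquad
\Cx^\bullet:=\operatorname{fib}\Big(\Id\to\lim_{I\neq\Sigma}\pind_I^-\pres_I\Big).$$
Thus $\Cx^\bullet$ is right adjoint to $\Cx_\bullet$.

\begin{theorem}\label{thm complex}
One has $\DG[d_G]\cong\Cx^\bullet$. This kernel is invertible, with inverse $\Cx_\bullet$.
\end{theorem}

\begin{proof}
See section \ref{sec proof}.
\end{proof}

The standard filtration of a total fiber now shows that $\DG$ is glued from the kernels $\bigoplus_{|I|=m}\pind_I^-\pres_I[-d_{G_I}]$ for $m=0,\dots,|\Sigma|$. In (dR) this is \cite[Theorem 5.2]{Yo}.

\subsection{Involutivity}

\begin{definition}
The \emph{Deligne--Lusztig functor} is $\DL:=\bigoplus_L\DG\,E_L[d_L]$, the sum being over the conjugacy classes of Levi subgroups.
\end{definition}

\begin{theorem}\label{thm inv}
There is an isomorphism $\epsilon:\Id\xrightarrow{\sim}\DL\circ\DL$. It can be chosen so that $(\DL,\epsilon)$ extends to a homotopy-coherent action of $\bbZ/2$ on $D(X_G)$ by kernels.
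\end{theorem}

\begin{proof}
See section \ref{sec proof}.
\end{proof}

\subsection{Exactness}

\begin{proposition}\label{prp exact}
The functor $\DL$ is $t$-exact on $D(X_G)$.
\end{proposition}

\begin{proof}
Theorem \ref{thm complex} for the group $L$ gives $e_L\DG_{X_L}\cong\DG_{X_L}e_L\cong e_L[-d_L]$. By lemma \ref{lem commute}, $e_L\pres_{P^-}\DL\cong e_L\pres_P$ for all $L$ and $P$. The functors $e_L\pres_P$ are $t$-exact and jointly conservative, so the claim follows.
\end{proof}

\begin{corollary}\label{cor acyclic}
Let $L$ have semisimple rank $m$ and let $\calF\in D(X_G)_L^\heartsuit$. There are exact sequences, functorial in $\calF$,
$$0\to\calF\to\bigoplus_{|I|=|\Sigma|-1}\pind_I^-\pres_I\calF\to\cdots\to\bigoplus_{|I|=m}\pind_I^-\pres_I\calF\to\DL(\calF)\to0,$$
$$0\to\DL(\calF)\to\bigoplus_{|I|=m}\pind_I\pres_I\calF\to\cdots\to\bigoplus_{|I|=|\Sigma|-1}\pind_I\pres_I\calF\to\calF\to0.$$
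The maps not involving $\DL(\calF)$ are alternating sums of units, respectively of counits.
\end{corollary}

\begin{proof}
Evaluated on $\calF$, both cubes lie in the heart, and their terms with $|I|<m$ vanish by (M2). The two theorems give $\Cx^\bullet\calF\cong\DL(\calF)[m-|\Sigma|]$ and $\Cx_\bullet\calF\cong\DL(\calF)[|\Sigma|-m]$.
\end{proof}

\subsection{The sign twist}\label{ssec sign}

Put $V_L=\{g\in G:\Lev(g)=L\}$ and $Y_L=N_G(L)\bs V_L$, and let $a:Y_L\to X_G$ be the natural map. Let $\sgn$ be the determinant of $N_G(L)/L$ acting on $X_*(Z_L)$. It defines a local system on any quotient by $N_G(L)$.

\begin{proposition}\label{prp sign}
One has $a^!\,\DL\,E_L\cong\sgn\otimes a^!E_L$.
\end{proposition}

\begin{proof}
See section \ref{sec proof}.
\end{proof}

For $L=T$, the space $Y_L$ is the regular semisimple locus. Since $\DL$ preserves irreducibility, we recover its action on the constituents of the Springer sheaf \cite[Proposition 6.1]{Yo}. In particular, $\DL$ has order exactly $2$ unless $G$ is a torus.

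\section{The generic part of a block}\label{sec generic}

In this section we compute $\DG$ and $\Cx_\bullet$ on the stratum $Y_L$. From here until \S\ref{ssec transfer} we work in (\'et), and $k$ is $\bar{\mathbb F}_p$ or $\bar\bbQ$.

\subsection{Weil structures}

Take a split model of $G$ over the prime field. Choose an automorphism $\sigma$ of $k$ acting on $\Lambda(-1)$ by a number $\kappa$ which is not a root of unity. In characteristic $p$ one can take Frobenius; for $\bar\bbQ$ one uses that the $\ell$-adic cyclotomic character is surjective. A \emph{Weil kernel} is a kernel $K$, between spaces defined over $k^\sigma$, with an isomorphism $\sigma^*K\cong K$. Weil kernels form an $(\infty,2)$-category, with complexes of morphisms
$$\Hom_\sigma(K,K')=\operatorname{fib}\big(\sigma-1:\Hom(K,K')\to\Hom(K,K')\big).$$
Colimits are computed on the underlying kernels.

Choose representatives of finite order for the elements of the Weyl group. Replacing $\sigma$ by a power, we may assume that it fixes these, the elements of the groups $F$, and representatives of the classes $O$ of \S\ref{ssec cusp}, for all $L$. We may also assume that each $\calE$ has a Weil structure, and we fix one. The decompositions of section \ref{sec adj} are $\sigma$-stable, and the maps constructed there are defined over $k^\sigma$. From now on, all kernels, morphisms and filtrations carry Weil structures.

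\subsection{Generic restriction}

Fix $L$. We drop it from the notation, writing $Z,d,e,E,i,r,V,Y$. We put $N=N_G(L)$ and $W=N/L$, and denote by $f:\wt Y=L\bs V\to Y$ the natural $W$-torsor.

The condition that the center of $\Lev(g)$ has dimension at least $d$ defines an open subset of $G\git G$. For a space $X$ over $G\git G$, let $X^\circ$ be its preimage. Call a kernel $K:X\to X'$ \emph{local} if it is supported on $X\times_{G\git G}X'$, and let $K^\circ$ be its restriction to $X^\circ\times X'^\circ$. On local kernels, $K\mapsto K^\circ$ is compatible with composition, adjunctions and colimits.

The kernels $\DG,\pind_P,\pres_P,w,e,E$ are local. So are $c_\calE$ and $c_\calE^R$, if we map $X_Z$ to $G\git G$ by $z\mapsto zt$, where $t\in T$ is the semisimple part of an element of the support of $\calE$. Then
$$X_Z^\circ=(Z-\Xi_\calE)\times BZ,$$
where $\Xi_\calE$ is the union of the loci $\alpha(zt)=1$ over the roots $\alpha$ of $G$ outside $L$. This is a finite union of cosets of subtori of codimension one.

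\begin{lemma}\label{lem stratum}
The maps $\wt Y\to X_L^\circ$ and $a:Y\to X_G^\circ$ are closed embeddings. The kernels $e^\circ$, $(\pind_Pe)^\circ$, $(e\pres_P)^\circ$ and $E^\circ$ are supported on products of these substacks. Regarding them as kernels between $\wt Y$ and $Y$, we have
$$(\pind_Pe)^\circ\cong f_*e^\circ,\qquad(e\pres_P)^\circ\cong e^\circ f^!,$$
and $E^\circ$ is the projector onto the objects $\calF$ for which $f^!\calF$ lies in the image of $e^\circ$.
\end{lemma}

\begin{proof}
If $l$ is isolated in $L$, then $\Lev(l)\supset L$. Hence $\wt Y$ is the locus in $X_L^\circ$ of the elements isolated in $L$. It is closed, and $e^\circ$ is supported on $\wt Y\times\wt Y$ because $e\cong e^t$.

Since $V\subset L^{reg}$, the map $a$ is unramified. An element of $G$ conjugating a point of $V$ into $V$ lies in $N$, so $a$ is a monomorphism. We have $q^{-1}(\wt Y)\cong\wt Y$, and $af$ is the restriction of the proper map $p$ to this closed substack of $X_P^\circ$. Hence $a$ is proper, and so it is a closed embedding. This also gives the two formulas.

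By \eqref{eq bar}, $E^\circ$ is supported on $Y\times Y$ and projects onto the subcategory generated by the image of $f_*e^\circ$. This subcategory is as described, because $e$ is $W$-invariant, $f^!f_*=\bigoplus_ww$, and $\Id$ is a summand of $f_*f^!$.
\end{proof}

\subsection{The Drinfeld--Gaitsgory functor}

Put $\Phi:=\DG\,E[d]$.

\begin{proposition}\label{prp gen DG}
One has $\Phi^\circ\cong\sgn\otimes E^\circ$. For every parabolic $P$ with Levi subgroup $L$, one has $\Phi\pind_Pe\cong\pind_{P^-}e$.
\end{proposition}

\begin{proof}
Put $\bar X=N\bs L$. The decomposition of proposition \ref{prp cusp} is $W$-stable, so it descends to $\bar X$. Let $\bar e$ be the resulting cuspidal projector. Let $\Theta$ be the union of the $N$-conjugates of a set $ZO$, with $O$ as in theorem \ref{thm clean}. Then $\bar X_\Theta=N\bs\Theta$ is a locally closed substack of $\bar X$.

\medskip

\emph{Step 1}: We claim that the diagonal $\delta$ of $\bar X_\Theta$ satisfies
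\begin{equation}\label{eq delta}
\delta_!\cst\cong\delta_*(\sgn\otimes\omega)[-d].
\end{equation}
The group $Z\rtimes N$ acts transitively on $\Theta$, by translations and conjugations. Passing to a universally homeomorphic homogeneous space, we may assume that the stabilizers are reduced. The reduced connected centralizers in $N$ then form a smooth group scheme $\calK$ over $\Theta$. Its fibers are products of $Z$ with a unipotent group, of dimension $u$ say. So $\bar X_\Theta$ is smooth of dimension $-u$, and $\omega=\cst[-2u](-u)$.

The base change of $\delta$ to $\Theta\times\Theta$ factors $(N\times N)$-equivariantly as
$$N\times\Theta\to(N\times\Theta)/\calK\to\Theta\times\Theta.$$
The second map is finite. Indeed, by homogeneity we may fix the second coordinate, and the $N$-orbits in $\Theta$ are closed since they all have the same dimension. Thus $\delta=\nu\rho$, where $\nu$ is finite and $\rho$ is a locally trivial fibration with fiber $Z\times\mathbb A^u$.

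Let $\calL$ be the lowest cohomology sheaf of $\rho_!\cst$, which lies in degree $d+2u$. As $H^d_c(Z)=\det X_*(Z)\otimes\Lambda$, we have $\rho^*\calL=\sgn(-u)$. The $H^*(Z)$-module $H_c^*(Z)$ is freely generated by $H_c^d(Z)$. Hence the cup product
$$\rho_*\cst\otimes\calL[-d-2u]\to\rho_!\cst$$
is an isomorphism. Applying $\nu_!=\nu_*$ gives \eqref{eq delta}.

\medskip

\emph{Step 2}: We claim that
\begin{equation}\label{eq cusp DG}
\bar e\,\DG_{\bar X}\,\bar e\cong\sgn\otimes\bar e[-d].
\end{equation}
The functor $K\mapsto\bar eK\bar e$ projects $D(\bar X\times\bar X)$ onto the objects cuspidal in both variables. By theorem \ref{thm clean} and proposition \ref{prp cusp}, these form an orthogonal direct sum indexed by the pairs $(\Theta,\Theta')$. The objects of one summand are both $!$-extensions and $*$-extensions along $s:\bar X_\Theta\times\bar X_{\Theta'}\to\bar X\times\bar X$.

Let $\Pi$ be the projector onto this summand. By adjunction, $\Pi$ kills every object with zero $s^*$-restriction and every object with zero $s^!$-restriction. Therefore, for any $K$,
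$$\Pi K\cong\Pi s_*s^*K,\qquad\Pi K\cong\Pi s_!s^!K\cong\Pi s_*s^!K.$$
So it suffices to show that $s^*\Delta_!\cst\cong s^!\Delta_*(\sgn\otimes\omega)[-d]$. By base change, both sides vanish if $\Theta\neq\Theta'$, and for $\Theta=\Theta'$ this is \eqref{eq delta}.

Taking $G=L$ in \eqref{eq cusp DG} gives $\DG_{X_L}e\cong e[-d]$. With lemma \ref{lem commute}, this proves the second assertion of the proposition.

\medskip

\emph{Step 3}: The space $\calU=N\bs L^{reg}$ is open in $\bar X$, and is \'etale, representable and separated over $X_G$. Hence $\calU\times_{X_G}\calU=\calU\sqcup\calU'$. The pullback of the kernel $\DG$ to $\calU\times\calU$ is the direct sum of the restriction of $\DG_{\bar X}$ and of a $!$-pushforward from $\calU'$. We claim that the second summand vanishes near $Y\times Y$.

A point of $\calU'$ is given by $l,l'\in L^{reg}$ and $x\in G-N$ with $l'=xlx^{-1}$. Conjugating in $L$, we may assume that $l_s,l'_s\in T$. Then $x=ny$, where $n\in N_G(T)$ and $y$ lies in the connected centralizer of $l_s$. So $y\in L$ and $n\notin N$. Thus $\calU'$ lies over the closed subset of $L\git L\times L\git L$ formed by the images of the pairs $(t,ntn^{-1})$, for $t\in T$ and $n\in N_G(T)-N$. This subset does not meet the image of $V\times V$, because $\Lev(t)=L=\Lev(ntn^{-1})$ forces $n\in N$.

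It follows that $\DG$ and $\DG_{\bar X}$ have isomorphic $!$-restrictions to $Y\times Y$. By lemma \ref{lem stratum}, $E^\circ$ and $\bar e^\circ$ are the same projector on $Y$. Hence $(E\,\DG\,E)^\circ\cong(\bar e\,\DG_{\bar X}\,\bar e)^\circ$, and we conclude by \eqref{eq cusp DG}.
\end{proof}

\subsection{The Deligne--Lusztig complex}

Put $\Phi':=\Cx_\bullet E[d_G-d]$. Let $m$ be the semisimple rank of $L$, so that $d-d_G=|\Sigma|-m$. Since $\pres_IE=0$ for $|I|<m$, the last layer of the standard filtration of $\Phi'$ is $\bigoplus_{|I|=m}\pind_I\pres_IE$. A parabolic $Q$ with Levi subgroup $L$ is conjugate to some $P_I$ with $|I|=m$. So we get a map
$$\tau_Q:\Phi'\to\pind_Q\pres_QE\cong\pind_Qe\pres_Q.$$

\begin{proposition}\label{prp gen C}
One has $\Phi'^\circ\cong\sgn\otimes E^\circ$. Under this isomorphism, $\tau_Q^\circ:\Phi'^\circ\to f_*f^!E^\circ$ is induced by a non-zero map of local systems $\sgn\to f_*\cst$.
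\end{proposition}

\begin{proof}
Let $\calP_I$ be the finite set of conjugates of $P_I$ which contain $L$. Put $Y_I=N\bs(V\times\calP_I)$, with its finite \'etale map $f_I:Y_I\to Y$. The stack $X_{P_I}$ classifies a conjugate of $P_I$ together with an element of it. So $Y_I$ is closed in $Y\times_{X_G}X_{P_I}$, hence in $X_{P_I}^\circ$. It lies over $G_I^{reg}$, where $q$ is an isomorphism. Therefore $Y_I$ is also a closed substack of $X_{G_I}^\circ$, with $q^{-1}(Y_I)=Y_I$.

For $J\subset I$, the correspondence from $X_{G_J}$ to $X_{G_I}$ restricts to the natural map $Y_J\to Y_I$. By \S\ref{ssec kernels} we obtain a map of cubes
$$a_*f_{I*}f_I^!a^!\to(\pind_I\pres_I)^\circ .$$
By the Mackey filtration, the values of $(\pres_I\pind_Pe)^\circ$ are supported on the images of the sets $xVx^{-1}$ with $xLx^{-1}\subset G_I$, hence on $Y_I$. The same then holds for $(\pres_IE)^\circ$. So the map of cubes becomes an isomorphism after precomposition with $E^\circ$.

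The cube $f_{I*}f_I^!$ is given by tensoring with the permutation representations $\Lambda[\calP_I]$ of $W$. The proper parabolics containing $L$ correspond to the simplices cut out by the roots on the unit sphere of $X_*(Z/Z_G)\otimes\bbR$. This sphere has dimension $d-d_G-1$, and the total cofiber of $I\mapsto\Lambda[\calP_I]$ is its augmented chain complex, shifted by one. As $W$ acts trivially on $Z_G$, the total cofiber is $\sgn[d-d_G]$.

If $Q\in\calP_I$, then $\calP_I$ is a free $W$-orbit of top-dimensional simplices, and $Y_I\cong\wt Y$. The map $\tau_Q^\circ$ is the component of the fundamental cycle in $\Lambda[\calP_I]$, whose coefficients are $\pm1$.
\end{proof}

\section{Rigidity}

In this section we show how to recover an isomorphism of kernels from generic information. We keep the notation of section \ref{sec generic}.

\subsection{Weight estimates}

\begin{definition}
A complex with an action of $\sigma$ has \emph{level $\ge n$} if each cohomology $H^j$ is finite-dimensional and each eigenvalue on $H^j$ is a root of unity times $\kappa^b$, with $b\in\bbZ$ and $j-b\ge n$.
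\end{definition}

This property passes to extensions and summands, and does not change when $\sigma$ is replaced by a power. The operation $[j](j)$ preserves levels, and $[1]$ lowers them by one. Levels add under tensor products of complexes bounded below. If $\Hom(K,K')$ has level $\ge n$, then $1$ is not an eigenvalue on $H^j$ for $j<n$. Hence $\Hom_\sigma(K,K')$ lies in degrees $\ge n$.

For a torus $Z'$, both $R\Gamma(Z')$ and $R\Gamma(BZ')$ have level $\ge0$.

\begin{lemma}\label{lem arr}
Let $\Xi\subset Z'$ be a finite union of cosets of subtori of codimension $\ge n$. Then the cohomology with supports $R\Gamma_\Xi(Z')$ has level $\ge n$. If $n\ge1$, then $R\Gamma(Z'-\Xi)$ has level $\ge0$.
\end{lemma}

\begin{proof}
For a single coset of codimension $\gamma$, we have $R\Gamma_\Xi(Z')=R\Gamma(\Xi)[-2\gamma](-\gamma)$, of level $\ge\gamma$. Otherwise, let $\Xi_1$ be one irreducible component and $\Xi_2$ the union of the others. Then $\Xi_1\cap\Xi_2$ is a union of cosets of codimension $\ge n+1$. By Mayer--Vietoris, $R\Gamma_\Xi$ is glued from $R\Gamma_{\Xi_1}$, $R\Gamma_{\Xi_2}$ and $R\Gamma_{\Xi_1\cap\Xi_2}[1]$, and we conclude by Noetherian induction. Finally, $R\Gamma(Z'-\Xi)$ is glued from $R\Gamma(Z')$ and $R\Gamma_\Xi(Z')[1]$.
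\end{proof}

Call a kernel $X_L\to X_L$ \emph{standard} if it is glued from kernels $we$ with $w\in W$, without shifts or twists. Standard kernels are closed under composition.

\begin{proposition}\label{prp est}
Let $K,K'$ be standard.
\begin{enumerate}
\item The complexes $\Hom_\sigma(K,K')$ and $\Hom_\sigma(K^\circ,K'^\circ)$ lie in degrees $\ge0$. They lie in degrees $\ge1$ if no $w$ occurs in both $K$ and $K'$.
\item The map $H^0\Hom_\sigma(K,K')\to H^0\Hom_\sigma(K^\circ,K'^\circ)$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the map $\Hom(e,we)\to\Hom(e^\circ,we^\circ)$. By d\'evissage, it suffices to show that its source and target have level $\ge0$, and level $\ge1$ if $w\neq1$, and that its fiber has level $\ge1$. By proposition \ref{prp cusp}, this map is a direct summand of the sum over $\calE$ of the maps
$$\Hom(\Id_{X_Z},c_\calE^Rwc_\calE)\to\Hom(\Id_{X_Z}^\circ,(c_\calE^Rwc_\calE)^\circ).$$

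We apply \eqref{eq cwc}. If the space $\Hom(\calE,z^{-1}w\calE)$ is non-zero, it is a line in degree $0$, and $\sigma$ acts on it by a root of unity. Indeed, $z^{-1}w$ is an automorphism of finite order defined over $k^\sigma$, so composition identifies a tensor power of this line with $\End(\calE)=\Lambda$. We may therefore replace $c_\calE^Rwc_\calE$ by the automorphism $\phi=zw$ of $X_Z$.

The diagonal of $BZ$ is a $Z$-torsor. Hence the kernel of $\phi$ on $Z^2\times BZ^2$ is glued from sheaves $\cst[-j](-j)$ on $\Gamma_\phi\times BZ^2$, where $\Gamma_\phi$ is the graph. The same holds for $\Id$. So the internal Hom from $\Id$ to $\phi$ is glued from sheaves
$$\cst_{Z'\times BZ^2}[-2\gamma+j](-\gamma+j),\qquad j\in\bbZ.$$
Here $Z'$ is a component of the fixed locus of $\phi$ in $Z$, embedded diagonally, and $\gamma$ is its codimension in $Z$. Each $Z'$ is a coset of a subtorus. If $w\neq1$ then $\gamma\ge1$, since $L$ is the centralizer of $Z$.

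By lemma \ref{lem arr}, such a sheaf contributes level $\ge\gamma$ to the source and to the target. Its contribution to the fiber is its cohomology with supports in $\Xi_\calE$. This has level $\ge\gamma+1$ if $Z'\not\subset\Xi_\calE$. If $Z'\subset\Xi_\calE$, it has level $\ge\gamma$, and in this case $\gamma\ge1$.
\end{proof}

Put $R=H^0\End_\sigma(e)$ and $R^\circ=H^0\End_\sigma(e^\circ)$. These are finite-dimensional algebras with an action of $W$. They are commutative, being the endomorphisms of monoidal units. By proposition \ref{prp est}, $R\subset R^\circ$.

\begin{lemma}\label{lem R}\
\begin{enumerate}
\item Every idempotent of $R^\circ$ lies in $R$. Hence $(R^\circ)^\times=R^\times\cdot(1+\mathfrak n)$, where $\mathfrak n$ is the nilradical of $R^\circ$.
\item The map $u\mapsto f_*u$ is an isomorphism $R^\circ\to H^0\End_\sigma(f_*e^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
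(1) A non-trivial translation has no fixed points, so \eqref{eq cwc} gives $\End_\sigma(c_\calE^\circ)\cong\End_\sigma(\Id_{X_Z^\circ})$. We claim that the kernel $\Id_{X_Z^\circ}$ is indecomposable. Put $U=Z-\Xi_\calE$. The kernel is a bounded complex on $U\times BZ^2$ with constant cohomology sheaves, so each non-zero summand has non-zero global cohomology. The total cohomology is $H^*(U\times BZ)$. It is generated over $H^*(U\times BZ^2)$ by its one-dimensional $H^0$, and the claim follows.

Thus an idempotent $u\in R^\circ$ acts on each $c_\calE^\circ$ by $0$ or $1$. Equivalently, its composition with the counit $\bigoplus(c_\calE c_\calE^R)^\circ\to e^\circ$ is, on each summand, either zero or the counit. This composition therefore extends to a map $\bigoplus c_\calE c_\calE^R\to e$. Composing with the section of proposition \ref{prp cusp} gives an element of $R$ restricting to $u$. The second assertion follows because $\Lambda$ is algebraically closed.

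(2) By adjunction, $\End_\sigma(f_*e^\circ)=\bigoplus_w\Hom_\sigma(e^\circ,we^\circ)$. Apply proposition \ref{prp est}(1).
\end{proof}

\begin{lemma}\label{lem cons}
Let $K$ lie in the thick subcategory generated by the kernels $we$. If $K^\circ=0$, then $K=0$.
\end{lemma}

\begin{proof}
By \eqref{eq cwc}, the perverse constituents of $c_\calE^RKc_{\calE'}$ are shifted constant sheaves on the substacks $\Gamma_\phi\times BZ^2$. Each $\Gamma_\phi$ meets $(Z-\Xi_{\calE'})\times(Z-\Xi_\calE)$. Since $(c_\calE^RKc_{\calE'})^\circ=0$, there are no constituents. Now $K=eKe$, and $e$ is a summand of $\bigoplus c_\calE c_\calE^R$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm rigid}
Let $\Psi:X_G\to X_G$ be a local Weil kernel with $\Psi\cong E\Psi E$. Suppose that there are isomorphisms of Weil kernels $\Psi i\cong i$ and $\Psi^\circ\cong E^\circ$, with no compatibility assumed between them. Then $\Psi\cong E$. Moreover, an element $\delta\in H^0\End_\sigma(E)$ is determined by $\delta^\circ i^\circ$.
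\end{theorem}

\begin{proof}
Put $A=ri$ and let $\varepsilon:ir\to E$ be the counit. By (M1), the components $A_{Q,P}=e\pres_Q\pind_Pe$ of $A$ are standard, each $w\in W$ occurring once.

\medskip

\emph{Step 1}: By \eqref{eq bar} and adjunction,
$$\Hom_\sigma(E,\Psi)\cong\operatorname{Tot}_n\Hom_\sigma((ir)^{n+1},\Psi),\qquad\Hom_\sigma((ir)^{n+1},\Psi)\cong\Hom_\sigma(A^n,r\Psi i),$$
where $A^0$ may be replaced by $e$ on each component. Since $r\Psi i\cong A$, all the terms lie in degrees $\ge0$, by proposition \ref{prp est}(1). So $H^0$ of the totalization is the equalizer of the first two coface maps. Explicitly, $\wt\eta\mapsto\wt\eta i$ identifies $H^0\Hom_\sigma(E,\Psi)$ with the set of $\eta\in H^0\Hom_\sigma(i,\Psi i)$ such that
\begin{equation}\label{eq descent}
\eta\circ(\varepsilon i)=(\Psi\varepsilon i)\circ(\eta ri):\ iri\to\Psi i.
\end{equation}
Taking $\Psi=E$ and using proposition \ref{prp est}(2), we get the last assertion of the theorem.

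If $\eta$ is invertible, the cone of $\wt\eta$ is killed by precomposition with $i$, so it vanishes by \eqref{eq bar}. It therefore suffices to find an invertible $\eta$ satisfying \eqref{eq descent}.

\medskip

\emph{Step 2}: Choose isomorphisms $\eta:i\to\Psi i$ and $\beta:E^\circ\to\Psi^\circ$. Let $\theta:A\to A$ be adjoint to
$$\eta^{-1}\circ(\Psi\varepsilon i)\circ(\eta ri):\ iA\to i.$$
Condition \eqref{eq descent} says that $\theta=\mathrm{id}$. By proposition \ref{prp est}(2), it is equivalent to $\theta^\circ=\mathrm{id}$.

By lemmas \ref{lem stratum} and \ref{lem R}(2), we can write $\eta^\circ=(\beta i^\circ)\circ(i^\circ u)$ for a family $u=(u_P)$ of units of $R^\circ$. Since $\beta i^\circ$ satisfies the generic version of \eqref{eq descent}, we find
\begin{equation}\label{eq theta}
\theta^\circ=(A^\circ u^{-1})\circ(uA^\circ).
\end{equation}
Thus $\theta^\circ$ acts on the layer $we^\circ$ of $A^\circ_{Q,P}$ by $u_Q\,w(u_P)^{-1}$.

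By proposition \ref{prp est}(1), there are no morphisms of degree $\le0$ between distinct layers of $A_{Q,P}$. Hence an endomorphism of $A_{Q,P}$ lifts uniquely to the Mackey filtration, and so induces well-defined endomorphisms of the layers. The same holds generically. Applying this to $\theta$, we conclude that
\begin{equation}\label{eq ratio}
u_Q\,w(u_P)^{-1}\in R\cap(R^\circ)^\times=R^\times\qquad\text{for all }P,Q,w.
\end{equation}

\medskip

\emph{Step 3}: Changing $\eta$, we may multiply each $u_P$ by any element of $R^\times$. Fix one parabolic $P_0$. By lemma \ref{lem R}(1), we may assume that $u_{P_0}\in1+\mathfrak n$. Put
$$u_0=\exp\Big(\frac1{|W|}\sum_{w\in W}\log w(u_{P_0})\Big).$$
This element is $W$-invariant. By \eqref{eq ratio}, the elements $\log(w(u_{P_0})u_{P_0}^{-1})$ lie in $R$, so $u_0u_{P_0}^{-1}\in R^\times$. Using \eqref{eq ratio} again, we can arrange that $u_P=u_0$ for all $P$. Now $A_{Q,P}^\circ=f^!f_*e^\circ=\bigoplus_wwe^\circ$, and \eqref{eq theta} acts on each summand by $u_0\,w(u_0)^{-1}=1$. So $\theta^\circ=\mathrm{id}$.
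\end{proof}

\section{Proof of theorems \ref{thm complex} and \ref{thm inv}}\label{sec proof}

We prove the following three statements for every $L$, where as before $\Phi=\DG\,E[d]$ and $\Phi'=\Cx_\bullet E[d_G-d]$.
\begin{itemize}
\item[(a)] There is an isomorphism $\epsilon:E\to\Phi^2$ with $\epsilon\Phi=\Phi\epsilon$ in $H^0\Hom(\Phi,\Phi^3)$.
\item[(b)] $\Phi'\cong\Phi$.
\item[(c)] $a^!\Phi\cong\sgn\otimes a^!E$.
\end{itemize}

\subsection{The case of Weil sheaves}

We keep the setting of section \ref{sec generic}. Statement (c) follows from proposition \ref{prp gen DG}, since $\Phi$ and $E$ are local.

\begin{proof}[Proof of (a)]
By proposition \ref{prp gen DG}, $\Phi^2i\cong i$ and $(\Phi^2)^\circ\cong E^\circ$. Theorem \ref{thm rigid} gives an isomorphism $\epsilon:E\to\Phi^2$. In particular $\Phi$ is invertible on the block, so $\epsilon\Phi$ and $\Phi\epsilon$ differ by an automorphism of $E$. By the last assertion of theorem \ref{thm rigid}, it suffices to compare them generically, after precomposition with $J=f_*e^\circ$.

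Identify $\Phi^\circ$ with $\sgn\otimes E^\circ$. Write $\epsilon^\circ=\beta\circ v$, where $\beta$ comes from $\sgn^{\otimes2}\cong\cst$ and $v$ is an automorphism of $E^\circ$. We have $\beta\Phi^\circ=\Phi^\circ\beta$, so we must show that $v\Phi^\circ J=\Phi^\circ vJ$. By lemma \ref{lem R}(2), $vJ=Ju$ for some $u\in R^\circ$. The projection formula gives an isomorphism $\psi:\Phi^\circ J\to J$. Then
$$\psi\circ(v\Phi^\circ J)=(vJ)\circ\psi=(Ju)\circ\psi=\psi\circ(\Phi^\circ Ju)=\psi\circ(\Phi^\circ vJ),$$
as required.
\end{proof}

\begin{proof}[Proof of (b)]
Let $Q$ have Levi subgroup $L$. The map $\tau_Q$ and the counit of the second adjunction give
$$\mu:\Phi'\pind_{Q^-}e\to\pind_Qe\pres_Q\pind_{Q^-}e\to\pind_Qe.$$
The kernel $(\pind_{Q^-}e)^\circ$ is right adjoint to $(e\pres_Q)^\circ=e^\circ f^!=e^\circ f^*$. By uniqueness of adjoints, we can identify it with $f_*e^\circ$ so that the counit becomes the usual one. By proposition \ref{prp gen C}, $\mu^\circ$ is then the map $\sgn\otimes f_*e^\circ\to f_*e^\circ$ given by the projection formula and a trivialization of $f^*\sgn$. So $\mu^\circ$ is an isomorphism.

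By (M1) and (M3), each kernel $e\pres_P\operatorname{cone}(\mu)$ lies in the thick subcategory generated by the $we$. It vanishes by lemma \ref{lem cons}. As $r$ is conservative on the block, $\mu$ is an isomorphism.

Combining this with propositions \ref{prp gen DG} and \ref{prp gen C}, we get $\Phi\Phi'i\cong i$ and $(\Phi\Phi')^\circ\cong E^\circ$. Theorem \ref{thm rigid} gives $\Phi\Phi'\cong E$, and (b) follows from (a).
\end{proof}

\subsection{Change of sheaf theory}\label{ssec transfer}

We now forget the Weil structures. Consider the functors of extension of the algebraically closed ground field. For $k=\bbC$ and an isomorphism $\bar\bbQ_\ell\cong\bbC$, consider also the functor from (\'et) to (dR) given by analytification and the Riemann--Hilbert correspondence.

These functors are continuous. They commute with $!$-pullback, external product and renormalized direct image, and with Verdier duality on constructible objects. Hence they respect composition of kernels and preserve $\DG$, $\pind$, $\pres$ and $\Cx_\bullet$. They preserve cuspidality, so they send each block into the corresponding block, and thus send $E_L$ to $E_L$. Therefore (a)--(c) hold in (\'et) for every $k$, and in (dR) for $k=\bbC$.

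Consider next (dR) over $\bar\bbQ$. The kernels in (a)--(c) are bounded and holonomic, since they become so over $\bbC$. The spaces $H^0\Hom$ between them are finite-dimensional and commute with extension of scalars. So the required isomorphisms, together with their inverses and subject to $\epsilon\Phi=\Phi\epsilon$, form a scheme of finite type over $\bar\bbQ$. It has a complex point, hence a $\bar\bbQ$-point. Extending scalars, we get (a)--(c) in (dR) for every $k$.

\subsection{End of the proof}

Statement (c) is proposition \ref{prp sign}.

On the block of $L$ we have $\DG[d_G]=\Phi[d_G-d]$ and, by (b), $\Cx_\bullet\cong\Phi[d-d_G]$. By (a), these kernels are mutually inverse. In particular $\DG[d_G]$ is right adjoint to $\Cx_\bullet$, so it is isomorphic to $\Cx^\bullet$. This proves theorem \ref{thm complex}.

Summing (a) over the blocks gives $\epsilon:\Id\xrightarrow{\sim}\DL^2$ with $\epsilon\,\DL=\DL\,\epsilon$. These data define a monoidal functor from $\bbZ/2$ to the homotopy category of kernels $X_G\to X_G$. The successive obstructions to making it homotopy-coherent lie in the groups
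$$H^{n+3}\big(\bbZ/2,\,H^{-n}\End(\Id)\big),\qquad n\ge1.$$
They vanish because $\Lambda$ has characteristic zero. This proves theorem \ref{thm inv}. \qed

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{Duality for automorphic sheaves with nilpotent singular support}, arXiv:2012.07665.

\bibitem[Au]{Au} A.-M.~Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[BBK]{BBK} J.~Bernstein, R.~Bezrukavnikov and D.~Kazhdan, \emph{Deligne--Lusztig duality and wonderful compactification}, Selecta Math. 24 (2018).

\bibitem[BeYo]{BeYo} R.~Bezrukavnikov and A.~Yom Din, \emph{On parabolic restriction of perverse sheaves}, arXiv:1810.03297.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

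\bibitem[BuHe]{BuHe} C.~Bu and L.~Hennecart, \emph{Mackey formulas for smooth stacks}, arXiv:2610.29970.

\bibitem[Ch]{Ch} L.~Chen, \emph{Deligne--Lusztig duality on the moduli stack of bundles}, arXiv:2008.09348.

\bibitem[DeLu]{DeLu} P.~Deligne and G.~Lusztig, \emph{Duality for representations of a reductive group over a finite field}, J. Algebra 74 (1982).

\bibitem[DrGa1]{DrGa1} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[DrGa2]{DrGa2} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014).

\bibitem[Ga]{Ga} D.~Gaitsgory, \emph{Functors given by kernels, adjunctions and duality}, arXiv:1303.2763.

\bibitem[GRV]{GRV} D.~Gaitsgory, N.~Rozenblyum and Y.~Varshavsky, \emph{Applications of (higher) categorical trace I: the definition of AGCat}, arXiv:2512.21726.

\bibitem[Gu1]{Gu1} S.~Gunningham, \emph{Generalized Springer theory for $D$-modules on a reductive Lie algebra}, arXiv:1510.02452.

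\bibitem[Gu2]{Gu2} S.~Gunningham, \emph{A derived decomposition for equivariant $D$-modules}, arXiv:1705.04297.

\bibitem[Li]{Li} P.~Li, \emph{Derived categories of character sheaves}, I and II, arXiv:1803.04289 and arXiv:2305.04444.

\bibitem[Lu1]{Lu1} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).

\bibitem[Lu2]{Lu2} G.~Lusztig, \emph{Character sheaves}, I--V, Adv. Math. 56, 57 (1985) and 59, 61 (1986).

\bibitem[Lu3]{Lu3} G.~Lusztig, \emph{On the cleanness of cuspidal character sheaves}, arXiv:1101.0752.

\bibitem[Ri]{Ri} L.~Rider, \emph{Formality for the nilpotent cone and a derived Springer correspondence}, Adv. Math. 235 (2013).

\bibitem[Yo]{Yo} A.~Yom Din, \emph{On the Deligne--Lusztig involution for character sheaves}, Selecta Math. 25 (2019), article 49; arXiv:1810.03295.

\bibitem[Yu]{Yu} J.~Yuan, \emph{Eisenstein sheaves, Hall categories, and canonical bases}, arXiv:2612.17021.

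\end{thebibliography}

\end{document}
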